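\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\SC}{\mathcal{SC}}

\title{A Descending Auction for the Strong Core of Housing Markets\\
with Partial Order Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schlotter and Mendoza-Cadena proved that in a housing market with partial
order preferences one can efficiently find a strong core allocation that
avoids given arcs, whenever there is one. We give a simpler proof, with the
same running time. It uses a descending auction: match as many agents as
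possible to houses they demand, lower the price of a most expensive unsold
house, and repeat. Correctness follows from one invariant, that the prices
never fall below those supporting a solution. The method also gives short
proofs of group-strategyproofness and of respecting improvement, and it shows
that the original algorithm can be implemented in $O(n^2m)$ time for $n$
agents and $m$ arcs.
\end{abstract}

\section{Introduction}

In the housing market of Shapley and Scarf~\cite{SS}, every agent owns one
house, and houses are exchanged without money. An allocation belongs to the
\emph{strong core} if no group of agents can trade their own houses so that
one of them gains and none of them loses. Under strict preferences there is
exactly one such allocation, and Gale's Top Trading Cycles algorithm finds
it~\cite{RP}. With ties there may be none, and Quint and Wako~\cite{QW} showed
how to decide this in polynomial time.

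Schlotter and Mendoza-Cadena~\cite{SM,SMj} settled the case of \emph{partial
orders}, where the method of Quint and Wako breaks down. Their main theorem
gives an algorithm that finds a strong core allocation avoiding a prescribed
set of arcs, or reports that there is none, in $O(n^2m^{1+o(1)})$ time. Here
$n$ counts the agents and $m$ the acceptable agent--house pairs. The algorithm
also handles forced arcs and is group-strategyproof.

\smallskip\noindent{\bf Motivation.}
The proof in~\cite{SM} is the only one we know of.\footnote{Our descriptions
of its statements and proofs follow the arXiv version~\cite{SM}.} It introduces
the peak sets of an allocation and derives from them a recursive
characterization of the strong core. Since the peak sets depend on the unknown
allocation, the algorithm splits the graph of undominated arcs into strongly
connected components, prunes a family of these components, and recurses on a
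submarket. The analysis shows that peak sets survive the pruning, and then, by
induction on the market, that the recursion neither loses all solutions nor
creates a false one. We show that none of this structure has to be computed or
even defined. One integer per house is enough.

\smallskip\noindent{\bf Our contribution and organization.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:char} proves two
short lemmas about prices. In Section~\ref{sec:algo} we present our auction,
which is a single loop on the original market. In Section~\ref{sec:correct} we
prove the main theorem by showing that if the current prices $p$ are at least
the prices $q$ of some solution, then a most expensive unsold house $t$ has
$p(t)>q(t)$. The whole proof consists of Lemmas~\ref{lem:prices},
\ref{lem:levels} and~\ref{lem:tight} and the proof of Theorem~\ref{thm:main}.
It uses no peak sets, component decomposition or submarkets. It also shows that
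the auction ends at the greatest prices in $\{1,\dots,n\}$ that support a
solution.

The rest of the paper draws consequences. We treat forced arcs in
Section~\ref{sec:forced} and group-strategyproofness in Section~\ref{sec:sp}.
In Section~\ref{sec:orig} we observe that the algorithm of~\cite{SM} is an
auction that lowers several prices at once. Our invariant therefore proves the
theorem for that very algorithm as well. Section~\ref{sec:prop} recovers two
further results of~\cite{SM}, and Section~\ref{sec:concl} concludes. The one
statement marked~$\star$ is proved in the appendix.

\smallskip\noindent{\bf Related work.}
Table~\ref{tab:related} lists the closest algorithms. For weak orders,
Cechl\'arov\'a and Fleiner~\cite{CF} simplified the work of Quint and Wako
using graph models. Housing markets with incomplete preferences are also
studied in~\cite{GT,SBF}. We borrow three ideas.

\begin{table}[t]
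\centering
\caption{Algorithms for finding a strong core allocation. The last three
allow forced and forbidden arcs.}
\label{tab:related}
\smallskip
\begin{tabular}{llll}
\toprule
Source & Preferences & Method & Time\\
\midrule
\cite{QW} & weak orders & absorbing sets, recursion & $O(n^3)$\\
\cite{SM} & partial orders & components, pruning, recursion
  & $O(n^2m^{1+o(1)})$\\
Theorem~\ref{thm:main} & partial orders & descending auction
  & $O(n^2m^{1+o(1)})$\\
Theorem~\ref{thm:orig} & partial orders & \cite{SM} with reordered tests
  & $O(n^2m)$\\
\bottomrule
\end{tabular}
\end{table}

First, the link between prices and the strong core is
classical~\cite{RP,Wako84}. Lemma~\ref{lem:prices} is known: it underlies the
integer program of Bir\'o et al.~\cite{BKKV}, and its version for partial
orders appears in the appendix of~\cite{SM}, where it serves only to verify
that program. We include a proof.

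Second, Lemma~\ref{lem:levels} adapts the argument by which Roth and
Postlewaite~\cite{RP} showed that a competitive allocation weakly dominates
the other allocations. Blocking cycles of the same kind are used in~\cite{SM}.

Third, the shape of our loop comes from the popular assignment algorithm of
Kavitha et al.~\cite{KKMSS}, which also allows partial orders and forbidden
edges. It computes a maximum matching in a graph defined by levels, changes
the levels of unmatched objects, and is analyzed by comparison with a dual
certificate. Monotone price adjustment is older still in markets with
money~\cite{DGS}. In our setting the price of a house is also its owner's
budget, and it is not safe to lower the price of an arbitrary unsold house.
The new point is that it is safe for a most expensive one.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and compare functions pointwise.

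\smallskip\noindent{\bf Partial orders.}
A partial order $\succ$ is an asymmetric and transitive relation. As
in~\cite{SM}, the notation $b\succeq c$ means that $c\succ b$ does \emph{not}
hold. Thus $b\succ c$ implies $b\succeq c$, but $\succeq$ need not be
transitive.

\smallskip\noindent{\bf Housing markets.}
A \emph{housing market} $H$ consists of a set $N$ of $n$ agents and a partial
order $\succ_a$ on $N$ for every $a\in N$. Each house bears the name of its
owner, and $a$ \emph{prefers} $b$ to $c$ if $b\succ_a c$. The houses
\emph{acceptable} to $a$ form the set $A(a)=\{b\in N:b\succeq_a a\}$. The
\emph{underlying graph} $(N,E)$ has an arc $(a,b)$ for each $b\in A(a)$. It
contains all loops, so $m=|E|\ge n$. We assume that comparing two acceptable
houses takes constant time. If the orders are given by Hasse diagrams, this
can be arranged by transitive closure in time
$O(\sum_a|A(a)|^3)=O(n^2m)$.

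\smallskip\noindent{\bf Matchings and the strong core.}
A \emph{matching} is a set $M\subseteq E$ in which no two arcs share a tail or
share a head. If $(a,b)\in M$, we write $M(a)=b$ and say that $M$
\emph{sells}~$b$. An \emph{allocation} is a matching that sells every house,
so it is a permutation of $N$. A directed cycle $C\subseteq E$, possibly a
loop, \emph{blocks} an allocation $X$ if $C(a)\succeq_a X(a)$ for every agent
$a$ on $C$, and $C(a)\succ_a X(a)$ for at least one of them. The \emph{strong
core} $\SC(H)$ is the set of allocations that no cycle blocks.

\begin{remark}\label{rem:matching}
Finding a maximum matching within a given subset of $E$ is a bipartite
matching problem between agents and houses. It takes $m^{1+o(1)}$ time,
because a maximum flow in a digraph with $O(m)$ arcs and polynomially bounded
integer capacities can be computed deterministically in that
time~\cite{Brand}, building on~\cite{Chen}. Like~\cite{SM}, we use
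almost-linear maximum flow only to bound the running time.
\end{remark}

\section{Characterizing the strong core}\label{sec:char}

We first express membership in the strong core through prices, and then show
that a matching that sells the expensive houses constrains every strong core
allocation.

\subsection{A Characterization Through Prices}

A \emph{price vector} is a function $p\colon N\to\mathbb Z$. We think of
$p(a)$ both as the price of house $a$ and as the budget of agent $a$.

\begin{definition}\label{def:demand}
Agent $a$ \emph{demands} a house $b\in A(a)$ at $p$ if $p(b)=p(a)$ and, for
every $c\in A(a)$,
\begin{align}
p(c)\le p(a)\quad&\Longrightarrow\quad b\succeq_a c,\tag{D1}\label{D1}\\
p(c)<p(a)\quad&\Longrightarrow\quad b\succ_a c.\tag{D2}\label{D2}
\end{align}
Let $E_p$ be the set of arcs $(a,b)$ such that $a$ demands $b$ at $p$. We say
that $p$ \emph{supports} an allocation $X$ if $X\subseteq E_p$.
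\end{definition}

\begin{lemma}\label{lem:prices}
An allocation $X$ is in the strong core if and only if some price vector
supports it. The prices can then be chosen in $[n]$.
\end{lemma}

\begin{proof}
Suppose that $p$ supports $X$, and let $C$ be a cycle with
$C(a)\succeq_a X(a)$ for all $a$ on $C$. By~\eqref{D2} we have
$p(C(a))\ge p(a)$ for all these agents, so $p$ is constant on $C$.
By~\eqref{D1}, none of them prefers $C(a)$ to $X(a)$. Hence $C$ does not
block $X$.

Conversely, let $X\in\SC(H)$. Let $D$ be the digraph of the arcs $(a,c)\in E$
with $c\succeq_a X(a)$, and let $p(a)\in[n]$ count the vertices from which $a$
can be reached in $D$. Every arc $(a,c)$ of $D$ has $p(a)\le p(c)$, with
equality exactly when it lies on a cycle of $D$. This gives~\eqref{D2} for
$b=X(a)$. It also gives $p(X(a))=p(a)$, since the cycles of $X$ lie in $D$.
Finally, if $p(c)\le p(a)$ and $c\succ_a X(a)$, then $(a,c)$ lies on a cycle
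of $D$, and this cycle blocks $X$. So~\eqref{D1} holds too.
\end{proof}

\subsection{Price Levels That Are Sold Out}

\begin{lemma}\label{lem:levels}
Let $M\subseteq E_p$ be a matching that sells every house of price greater
than $k$, and let $Y$ be an allocation that no cycle of $M$ blocks. Then
$p(Y(a))=p(a)$ whenever $p(a)>k$. In particular, $Y$ permutes the set
$\{a:p(a)\le k\}$.
\end{lemma}

\begin{proof}
Otherwise, choose a counterexample $a$ with $j=p(a)$ as large as possible.
Then $Y$ permutes the houses of price greater than $j$. So $p(Y(x))\le j$ for
every $x$ with $p(x)=j$, and the inequality is strict for $x=a$. The matching
$M$ preserves prices and sells all houses of price $j$, so it permutes them.
On its cycle through $a$, every agent $x$ has $M(x)\succeq_x Y(x)$
by~\eqref{D1}, and $M(a)\succ_a Y(a)$ by~\eqref{D2}. This cycle blocks $Y$, a
contradiction.
\end{proof}

\section{Finding an allocation in the strong core}\label{sec:find}

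We now turn to the problem solved in~\cite{SM}.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textsc{Strong Core with Forbidden Arcs} (SCFA)\\[2pt]
\textbf{Input:} A housing market $H$ and a set $F\subseteq E$.\\
\textbf{Task:} Find a \emph{solution}, that is, an allocation $X\in\SC(H)$
with $X\cap F=\emptyset$, or report that there is none.}}
\end{center}

\subsection{An Auction for SCFA}\label{sec:algo}

By Lemma~\ref{lem:prices}, we are looking for prices $p\colon N\to[n]$ such
that $E_p\setminus F$ contains an allocation. Algorithm~\ref{alg:auction}
searches for them from above. All ties are broken arbitrarily.

\begin{algorithm}[ht]
\caption{The descending auction.}\label{alg:auction}
\begin{algorithmic}[1]
\State Set $p(a)=n$ for every $a\in N$.
\While{all prices are positive}
  \State Compute a maximum matching $M$ in $E_p\setminus F$.
  \If{$M$ sells every house} \textbf{return} $M$.\EndIf
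  \State Choose an unsold house $t$ of highest price, and decrease $p(t)$
         by one.\label{line:cut}
\EndWhile
\State \textbf{return} ``no solution''.
\end{algorithmic}
\end{algorithm}

\begin{example}
Let $N=\{a,b,c\}$ with $A(a)=N$, $A(b)=\{a,b\}$ and $A(c)=\{a,c\}$. The only
strict preferences among acceptable houses are $b\succ_a c$ and $a\succ_c c$.
At prices $(3,3,3)$, agents $a$ and $b$ demand both $a$ and $b$, and agent $c$
demands $a$. House $c$ is the only unsold one, so the prices become $(3,3,2)$.
Now $c$ demands its own house. Agent $a$ stops demanding its own house, which
it does not prefer to the cheaper house $c$. If $F=\emptyset$, the auction
returns $\{(a,b),(b,a),(c,c)\}$.

If instead $F=\{(a,b)\}$, one possible run continues through $(2,3,2)$ and
$(2,2,2)$, and repeats this pattern until a price reaches zero. The auction
then reports that there is no solution.
\end{example}

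\subsection{Correctness of the Auction}\label{sec:correct}

We compare the current prices $p$ with the prices $q$ of a solution. The next
lemma describes the houses on the highest unsold level whose price must not be
lowered any further.

\begin{lemma}\label{lem:tight}
Let $q$ support an allocation $Y$, and let $p\ge q$. Suppose that some
matching in $E_p$ sells every house $b$ with $p(b)>k$, and set
$P=\{a:p(a)=q(a)=k\}$. Then
\begin{itemize}
\item[(a)] $Y$ permutes $P$;
\item[(b)] each $a\in P$ prefers $Y(a)$ to every $c\in A(a)\setminus P$ with
  $p(c)\le k$;
\item[(c)] at prices $p$, each $a\in P$ demands $Y(a)$ and demands no house
  outside $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $q\le p$, we have $P=\{a:q(a)\ge k\}\cap\{a:p(a)\le k\}$. The allocation
$Y$ permutes the first set because $q$ supports it, and the second by
Lemmas~\ref{lem:prices} and~\ref{lem:levels}. This proves~(a).

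Let $a\in P$ and $c\in A(a)$ with $p(c)\le k$. Then $q(c)\le k=q(a)$, with
equality only if $c\in P$. As $a$ demands $Y(a)$ at $q$, we get
$Y(a)\succeq_a c$, and even $Y(a)\succ_a c$ if $c\notin P$. This proves~(b).
It also shows that $a$ demands $Y(a)$ at $p$, since $p(c)<k$ implies
$c\notin P$. Finally, by~(b), an acceptable house of price $k$ outside $P$
violates~\eqref{D1} when compared with $Y(a)$.
\end{proof}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:auction} solves every instance of SCFA in
$O(n^2m^{1+o(1)})$ time.
\end{theorem}

\begin{proof}
A returned matching is a solution by Lemma~\ref{lem:prices}. Conversely, let
$Y$ be a solution, supported by $q\colon N\to[n]$. We show that $p\ge q$ holds
throughout. Then no price reaches zero, and as there are at most $n^2$
iterations, the auction returns a solution.

Initially $p\ge q$. Suppose that this holds when $t$ is chosen on
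line~\ref{line:cut}. Since $M$ sells every house more expensive than $t$,
Lemma~\ref{lem:tight} applies with $k=p(t)$. Delete from $M$ all arcs with
head in $P$. By~(c), no arc with tail in $P$ remains. By~(a) and~(c), adding
the $|P|$ arcs $(a,Y(a))$ with $a\in P$ then gives a matching in
$E_p\setminus F$. As $M$ is maximum, we must have deleted $|P|$ arcs, so $M$
sells all of $P$. Hence $t\notin P$. This means that $p(t)>q(t)$, so $p\ge q$
still holds after the decrease.

The matchings take $O(n^2m^{1+o(1)})$ time by Remark~\ref{rem:matching}. To
test membership in $E_p$ in constant time, store for each arc $(a,b)$ the
number of houses $c\in A(a)$ that violate~\eqref{D1} or~\eqref{D2}. There are
at most $nm$ triples $(a,b,c)$. Each is re-examined only when $p(a)$ or $p(c)$
changes, hence at most $2n$ times. This takes $O(n^2m)$ time in total.
\end{proof}

\begin{remark}
Since $Y$ and $q$ were arbitrary, a successful auction ends at the greatest
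vector in $[n]^N$ that supports a solution, however ties are broken. Note also
that transitivity played no role in the correctness proof, which is valid for
arbitrary asymmetric relations $\succ_a$.
\end{remark}

\subsection{Extension to Forced Arcs}\label{sec:forced}

As observed in~\cite{SM}, forcing an arc $(a,b)$ amounts to forbidding all
other arcs with tail $a$. Theorem~\ref{thm:main} thus gives the following.

\begin{corollary}
Given $F^+,F^-\subseteq E$, one can find an allocation $X\in\SC(H)$ with
$F^+\subseteq X$ and $X\cap F^-=\emptyset$, or report that there is none, in
$O(n^2m^{1+o(1)})$ time.
\end{corollary}

\subsection{Strategyproofness}\label{sec:sp}

Following~\cite{SM}, call an algorithm for SCFA \emph{group-strategyproof} if
no nonempty coalition can misreport its preferences so that all its members
truly prefer some allocation that may now be returned to some allocation that
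may be returned under truthful reporting. (The journal version~\cite{SMj}
speaks of weak group-strategyproofness.) We show that every correct algorithm
has this property. See Takamiya~\cite{Tak} for a related result on complete
preferences.

\begin{theorem}\label{thm:sp}
Let $H'$ arise from $H$ by changing the preferences of a nonempty set $K$ of
agents, and let $X\in\SC(H)$ and $X'\in\SC(H')$. Then $X(a)\succeq_a X'(a)$
holds in $H$ for some $a\in K$. In particular, Algorithm~\ref{alg:auction} is
group-strategyproof.
\end{theorem}

\begin{proof}
Suppose that $X'(a)\succ_a X(a)$ for all $a\in K$. Then $X'$ is an allocation
in $H$ as well, because for $a\in K$ the relation $a\succ_a X'(a)$ would imply
$a\succ_a X(a)$. A cycle of $X$ that blocks $X'$ in $H$ contains no member of
$K$, so it would block $X'$ in $H'$. Hence there is no such cycle. Take
$p\colon N\to[n]$ supporting $X$ in $H$. Lemma~\ref{lem:levels} with $M=X$ and
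$k=0$ gives $p(X'(a))=p(a)$ for every $a$. By~\eqref{D1}, every agent has
$X(a)\succeq_a X'(a)$, a contradiction.
\end{proof}

\subsection{Recovering the Original Algorithm}\label{sec:orig}

The main theorem of~\cite{SM} is phrased as a statement about one particular
procedure, Algorithm SCFA. Discarding a component in that procedure amounts to
lowering the prices of all its houses by one, so Lemma~\ref{lem:tight} applies
to it too. The order of these steps is then immaterial, and a good order makes
fast flow algorithms unnecessary.

\begin{theorem}[$\star$]\label{thm:orig}
Algorithm SCFA of~\cite{SM} solves SCFA in $O(n^2m^{1+o(1)})$ time. If it
discards one component at a time, always testing the smaller components first,
then it remains correct and runs in $O(n^2m)$ time, with all matchings found
by augmenting paths.
\end{theorem}

\section{Properties of the strong core}\label{sec:prop}

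Two more results of~\cite{SM} follow from Lemma~\ref{lem:levels}. For weak
orders they are due to Wako~\cite{Wako91} and to Bir\'o et al.~\cite{BKKV},
respectively.

\smallskip\noindent{\bf Incomparability.}
No agent prefers one strong core allocation to another.

\begin{corollary}
If $X,Y\in\SC(H)$, then $X(a)\succeq_a Y(a)$ for every agent $a$.
\end{corollary}

\begin{proof}
Let $p\colon N\to[n]$ support $X$. Apply Lemma~\ref{lem:levels} with $M=X$ and
$k=0$, and then~\eqref{D1}.
\end{proof}

\noindent{\bf Improvements.}
A market $H'$ with orders $\succ'_a$ is an \emph{$r$-improvement} of $H$ if
house $r$ has only moved up in the preferences of the other agents. Formally,
agent $r$ has the same order in both markets, the orders $\succ_a$ and
$\succ'_a$ agree on $N\setminus\{r\}$ for every $a$, the relation
$r\succ_a b$ implies $r\succ'_a b$, and $b\succ'_a r$ implies $b\succ_a r$.

\begin{corollary}
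If $H'$ is an $r$-improvement of $H$, then $X'(r)\succeq_r X(r)$ for all
$X\in\SC(H)$ and $X'\in\SC(H')$.
\end{corollary}

\begin{proof}
Let $p$ support $X'$ in $H'$, and set $k=p(r)$. Consider an agent $a$ with
$p(a)>k$. Neither $a$ nor $X'(a)$ is $r$, so $X'(a)$ is acceptable to $a$ in
$H$. Passing from $H'$ to $H$ makes no new house acceptable to $a$, preserves
the comparisons of $X'(a)$ with houses other than $r$, and preserves a strict
preference for $X'(a)$ over $r$. So $a$ demands $X'(a)$ at $p$ in $H$ too.
Applying Lemma~\ref{lem:levels} in $H$ to these arcs $(a,X'(a))$ and to $Y=X$,
we get $p(X(r))\le p(r)$. The claim is now~\eqref{D1} for agent $r$ in $H'$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The prices that certify a strong core allocation can also be used to find one:
it suffices to keep lowering the price of a most expensive unsold house. Our
auction computes each matching from scratch. It would be interesting to know
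whether reusing this work can bring the running time for partial orders down
to the $O(n^3)$ known for weak orders~\cite{QW}.

\appendix
\section{Additional material for Section~\ref{sec:find}}

\subsection{The Algorithm of Schlotter and Mendoza-Cadena}

We restate Algorithm SCFA, writing each recursive call as a \emph{phase}. Let
$R$ be the set of remaining agents, initially $N$. A phase has three steps.
\begin{enumerate}
\item Let $U$ be the set of arcs $(a,b)\in E\cap(R\times R)$ with
$b\succeq_a c$ for all $c\in A(a)\cap R$. Compute the strongly connected
components of $(R,U)$, and set $T=R$.
\item A component $S\subseteq T$ \emph{passes} if some permutation of $S$ uses
only arcs $(a,b)\in U\setminus F$ with $b\succ_a c$ for all
$c\in A(a)\cap(R\setminus T)$. While some components in $T$ fail this test,
discard them from $T$.
\item If $T=\emptyset$, report that there is no solution. Otherwise fix such a
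permutation on each component in $T$, and remove $T$ from $R$.
\end{enumerate}
Once $R$ is empty, the algorithm returns the fixed arcs.

\subsection{Proof of Theorem~\ref{thm:orig}}

\begin{proof}
We allow step~2 to discard any nonempty set of failing components at a time.
Attach prices to the run as follows. In phase $i$, let $k=n-i+1$. Houses in
$T$ have price $k$, houses in $R\setminus T$ have price $k-1$, and houses
outside $R$ keep the price they had when they were removed. Thus all prices
start at $n$, discarding a component lowers its prices by one, and starting a
new phase changes no price.

The arcs allowed in the test of $S$ are exactly the arcs of $E_p\setminus F$
inside $S$. A fixed arc stays in $E_p$, since afterwards only prices that are
already lower than those of its endpoints change. By Lemma~\ref{lem:prices},
a returned allocation is a solution.

Now let $Y$ be a solution, supported by $q\colon N\to[n]$, and suppose that
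$p\ge q$, as is true initially. The fixed arcs sell every house of price
greater than $k$, so Lemma~\ref{lem:tight} applies, and $P\subseteq T$. By~(a)
and~(b), no arc of $U$ leaves $P$, so $P$ is a union of components. By~(a)
and~(c), $Y$ covers $P$ by cycles in $E_p\setminus F$. These cycles lie in
$U$, so each stays within one component. Hence all components in $P$ pass, and
discarding failing components preserves $p\ge q$.

If $T$ became empty, all houses of $R$ would have price $k-1$. The tests do
not depend on $k$, so we could repeat the same phase with $k-1$ in place of
$k$, then with $k-2$, and so on. By the previous paragraph, $p\ge q$ would
persist while the prices in $R$ decrease without bound. This is impossible, so
the algorithm returns a solution.

There are at most $n$ phases, and each price drops at most once per phase. As
in the proof of Theorem~\ref{thm:main}, maintaining $E_p$ takes $O(n^2m)$ time
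overall. At the start of a phase $U=E_p\cap(R\times R)$, so step~1 takes
$O(m)$ time. Step~2 has $O(n)$ rounds, and one maximum matching computation
tests all components of a round. This gives the bound $O(n^2m^{1+o(1)})$.

For the second bound, sort the components by size at the start of the phase.
Test them in increasing order, discard the first one that fails, and restart
from the smallest. Between two consecutive tests of $S$, another component of
size at least $|S|$ is discarded. So $S$ is tested at most $n/|S|$ times. A
test needs at most $|S|$ searches for an augmenting path, and takes
$O(|S|\,m_S)$ time, where $m_S=\sum_{a\in S}|A(a)|$. The tests of one phase
therefore take $\sum_S O(n\,m_S)=O(nm)$ time, and the whole algorithm takes
$O(n^2m)$ time.
\end{proof}

\end{document}
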